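\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\claim}[2]{\medbreak\noindent{\rm(#1)}\ {\sl #2}\par\medskip}

\title{\bf EXPONENTIALLY MANY $4$-COLORINGS\\
OF $K_4$-FREE PLANAR GRAPHS\\ WITH FEW $5$-WHEELS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Triangle-free planar graphs need not have exponentially many $3$-colorings.
We conjecture that $K_4$-free planar graphs do have exponentially many
$4$-colorings, and prove this for graphs with few $5$-wheels: a planar graph
with $n$ vertices, $\kappa$ copies of $K_4$ and $w$ induced $5$-wheels has at
least $2^{c(n-\kappa-14w)}$ distinct $4$-colorings. We also show that the full
conjecture follows from a conjecture of Dvo\v r\'ak and Lidick\'y.
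\end{abstract}

\section{Introduction}

Graphs are finite and, unless we say otherwise, simple. Plane graphs are drawn
on the sphere. We write $P(G)$ for the number of proper colorings of $G$ with
colors $1,2,3,4$, and logarithms have base two. A \emph{$k$-hole} is an induced
cycle of length $k\ge4$. A \emph{hub} of a hole is a vertex adjacent to all its
vertices, and a \emph{$5$-wheel} is a $5$-hole together with a hub.
Our subject is the Four Color Theorem~\cite{AH,RSST}.

\begin{theorem}\label{4ct}
Every planar graph is $4$-colorable.
\end{theorem}

For most coloring theorems about planar graphs it is known that the colorings
are numerous. Birkhoff and Lewis~\cite{BL} showed that a planar graph on
$n\ge3$ vertices has at least $60\cdot2^{n-3}$ colorings with five colors.
Thomassen~\cite{Tmany} obtained an exponential bound for $3$-colorings at girth
five, and conjectured one for all triangle-free planar graphs. For those graphs
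Asadi, Dvo\v r\'ak, Postle and Thomas~\cite{ADPT} proved the bound
$2^{\sqrt{n/212}}$. Thomassen~\cite{Tsep} later refuted his conjecture, and
Dvo\v r\'ak and Postle~\cite{DP} used nested separating $4$- and $5$-cycles to
build examples with fewer than $64^{n^{0.731}}$ colorings.

The Four Color Theorem has no comparable counting version. An \emph{Apollonian
network} is a graph obtained from $K_4$ by repeatedly inserting a vertex of
degree three into a face, and every such graph $G$ has $P(G)=24$.
Fowler~\cite{Fowler} proved that all other planar graphs on at least four
vertices have more colorings. We know of no general lower bound that grows with
$n$, even for $4$-connected triangulations. The analogue of Thomassen's
conjecture for four colors is the following statement, which we have not seen
in print.

\begin{conjecture}\label{conj}
There is a constant $c>0$ such that $P(G)\ge2^{cn}$ for every $K_4$-free planar
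graph $G$ on $n$ vertices.
\end{conjecture}

Let $\kappa(G)$ be the number of copies of $K_4$ in $G$, and let $w(G)$ be the
number of $5$-wheels. Our main theorem establishes Conjecture~\ref{conj} for
graphs with at most $(1/14-\delta)n$ such wheels, for each fixed $\delta>0$.

\begin{theorem}\label{main}
There is a constant $c>0$ such that every planar graph $G$ on $n$ vertices
satisfies
$$2^{c(n-\kappa(G)-14w(G))}\le P(G)\le 4^{n-\kappa(G)}.$$
\end{theorem}

In particular, $\log P(G)=\Theta(n-\kappa(G))$ for planar graphs with no
$5$-wheel. There is no restriction on degrees or on separating cycles. In fact
short holes, which underlie the examples in~\cite{DP}, now produce colorings.

\begin{theorem}\label{holes}
If a planar graph $G$ has $k$ pairwise disjoint cycles, each of which is a
$4$-hole or a $5$-hole with no hub, then $P(G)\ge2^{k/4}$.
\end{theorem}

We have not been able to prove Conjecture~\ref{conj} in full. However, it
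follows from a conjecture of Dvo\v r\'ak and Lidick\'y~\cite{DL} about a single
vertex. They state it for edge-colorings of the dual graph. In terms of
vertex-colorings it says that, in a plane graph with one face of length five
and all other faces triangles, the colorings using four colors on that face are
at most three times as numerous as those using three. We need it in the
following form.

\begin{conjecture}[\cite{DL}]\label{dl}
Let $H$ be a plane triangulation, possibly with parallel edges, and let $v$ be a
vertex of degree five with five distinct neighbors. Then $P(H-v)\le4P(H)$.
\end{conjecture}

\begin{theorem}\label{cond}
Suppose that Conjecture~\ref{dl} holds, or just that it holds with the factor
$4$ replaced by some $\lambda<5$. Then there is a constant $c>0$ such that
$P(G)\ge2^{c(n-\kappa(G))}$ for every planar graph $G$ on $n$ vertices. In
particular, Conjecture~\ref{conj} holds.
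\end{theorem}

In related work, Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen and
Thorup~\cite{IKMMTT} found linearly many reducible configurations or short
separating cycles in every triangulation. Their reductions use Kempe changes,
which may send many colorings to the same one, and so do not directly yield a
count. Our method is to bound $P(G)$ from below by a sum of exponentially many
terms $P(G')$ with $G'$ planar, and to apply Theorem~\ref{4ct} to each term.

Section~\ref{sec:red} reduces Theorems~\ref{main} and~\ref{cond} to two lemmas
on $4$-connected triangulations. Section~\ref{sec:holes} deals with short holes
and proves Theorem~\ref{holes}. The two lemmas are proved in
Sections~\ref{sec:six} and~\ref{sec:five}. We make no attempt to optimize the
constants.

Besides Theorem~\ref{4ct} we use one more computer-assisted result, the theorem
of Fowler~\cite{Fowler} (see also~\cite{Thomas}). No new computation is needed.

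\begin{theorem}\label{fowler}
If a planar graph $G$ has at least four vertices and $P(G)=24$, then $G$ is an
Apollonian network. In particular, $G$ is a triangulation with no hole.
\end{theorem}

\section{Reduction to Triangulations}\label{sec:red}

We start with Thomassen's count of Kempe chains~\cite{Tmany}, also used
in~\cite{ADPT}, adapted to four colors.

\begin{lemma}\label{kempe}
If $G$ is planar with $n$ vertices and $m$ edges, then $P(G)\ge2^{(3n-m)/6}$.
\end{lemma}

\begin{proof}
Fix a $4$-coloring. The six subgraphs induced by pairs of colors have $3n$
vertices and $m$ edges in total, so one of them has at least $(3n-m)/6$
components. Its two colors may be exchanged on any set of these components.
\end{proof}

In a $4$-connected triangulation $T$ every triangle bounds a face. Hence the
neighbors of each vertex induce a hole, called its \emph{link}, and adjacent
vertices have exactly two common neighbors. Let $n_d=n_d(T)$ be the number of
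vertices of degree $d$. Euler's formula reads
\begin{equation}\label{euler}
2n_4+n_5=12+\sum_{d\ge7}(d-6)n_d.\tag{E}
\end{equation}

\begin{lemma}\label{six}
There is $c_0>0$ such that $\log P(T)\ge c_0(|V(T)|-14n_5)$ for every
$4$-connected triangulation $T$.
\end{lemma}

\begin{lemma}\label{five}
Under the hypothesis of Theorem~\ref{cond}, there is $c_0>0$ such that
$\log P(T)\ge c_0|V(T)|$ for every $4$-connected triangulation $T$.
\end{lemma}

We postpone the proofs of these lemmas and first derive the theorems.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{cond}, assuming
Lemmas~\ref{six} and~\ref{five}]
For the upper bound we show by induction that a coloring of a clique $S$ with
$0\le|S|\le3$ has at most $4^{n-|S|-\kappa(G)}$ extensions to $G$. This is
clear if $\kappa(G)=0$ or $G=K_4$. Otherwise a triangle of some $K_4$ splits
$G$ into two smaller graphs $G_1\supseteq S$ and $G_2$ that meet in this
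triangle. We extend first to $G_1$, and then from the triangle to $G_2$.

For the lower bounds, put $a=14$ in the case of Theorem~\ref{main} and $a=0$ in
the case of Theorem~\ref{cond}. Let $c_0\le1$ be as in the corresponding lemma,
and let $c=c_0/4000$. The case $n\le2$ is trivial. For $n\ge3$ we prove by
induction that
$$\log\bigl(P(G)/24\bigr)\ge c\,\bigl(n-3-\kappa(G)-a\,w(G)\bigr).$$
This holds if $n=3$ or $G=K_4$. A vertex $v$ of degree at most two lies in no
$K_4$ or $5$-wheel, and $P(G)\ge2P(G-v)$. So we may assume that $n\ge5$ and that
the minimum degree is at least three.

Suppose that a clique with $s\le3$ vertices, possibly none, splits $G$ into
smaller graphs $G_1$ and $G_2$ meeting in that clique. Both have at least four
vertices, $\kappa$ and $w$ are additive, and
$$\frac{P(G)}{24}=(4-s)!\,\frac{P(G_1)}{24}\,\frac{P(G_2)}{24}.$$
Since $(4-s)!\ge2^{3-s}$ and $n-3=(|V(G_1)|-3)+(|V(G_2)|-3)+(3-s)$, the
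inequality follows by induction.

Assume now that there is no such clique. Then every face is bounded by an
induced cycle, and every triangle bounds a face. Let
$d=3n-6-|E(G)|=\sum_F(|F|-3)$, where $F$ runs over the faces and $|F|$ is the
length of $F$. Form $T$ by inserting a hub into each face of length at least
four. Then $T$ is a triangulation with no separating triangle, so it is
$4$-connected. At most $d$ vertices were added, and a coloring of $G$ leaves at
most two colors for each. Thus $P(T)\le2^dP(G)$.

The new vertices and their neighbors number at most $5d$, and every other
vertex of degree five in $T$ is the hub of a $5$-wheel of $G$. Hence
$n_5(T)\le w(G)+5d$, and
$$\log P(G)\ge c_0(n-a\,w(G))-71d.$$
Lemma~\ref{kempe} gives $d\le6\log P(G)$, so $427\log P(G)\ge c_0(n-a\,w(G))$.
Finally, $P(G)$ is a multiple of $12$ and exceeds $24$ by
Theorems~\ref{4ct} and~\ref{fowler}. Thus $P(G)\ge36$, which implies
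$P(G)/24\ge P(G)^{1/9}$. As $9\cdot427<4000$, the induction is complete.
\end{proof}

\section{Short Holes}\label{sec:holes}

Let $C$ be a $4$-hole or a $5$-hole in a plane graph $G$, let $\Delta$ be one of
the two closed disks bounded by $C$, and let $G_\Delta$ be the subgraph drawn in
$\Delta$. For a $4$-coloring $\phi$ of $C$, let $f_\Delta(\phi)$ be the number
of its extensions to $G_\Delta$. A \emph{diagonal} is a pair of nonadjacent
vertices of $C$. We write $[x=y]$ for the indicator function of the colorings
$\phi$ with $\phi(x)=\phi(y)$, and $[x\ne y]$ for $1-[x=y]$.

The linear relations satisfied by $f_\Delta$ go back to Birkhoff and
Lewis~\cite{BL}, and Dvo\v r\'ak and Lidick\'y~\cite{DL} list the extreme rays
of the resulting real cones. We need decompositions with integer coefficients,
so we derive the relations again.

\begin{lemma}\label{linear}
The function $f_\Delta$ is an integer linear combination of the constant $1$
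and the functions $[x=y]$, where $xy$ is a diagonal.
\end{lemma}

\begin{proof}
By inclusion and exclusion, $f_\Delta=\sum_A(-1)^{|A|}4^{k(A)}\chi_A$, where $A$
runs over the subsets of $E(G_\Delta)\setminus E(C)$. Here $k(A)$ counts the
components of $(V(G_\Delta),A)$ that avoid $C$, and $\chi_A$ indicates the
colorings that are constant on the intersection of each component with $C$.
If a component contains two adjacent vertices of $C$, then $\chi_A=0$.
Otherwise each component meets $C$ in a diagonal or in at most one vertex.
Disjoint diagonals of $C$ cross, so at most one component meets $C$ in a
diagonal.
\end{proof}

\begin{lemma}\label{square}
If $C=x_0x_1x_2x_3$, then either $f_\Delta\ge1$, or $f_\Delta\ge g+h$ for some
$g\in\{[x_0=x_2],[x_0\ne x_2]\}$ and $h\in\{[x_1=x_3],[x_1\ne x_3]\}$.
\end{lemma}

\begin{proof}
All four combinations of values of $[x_0=x_2]$ and $[x_1=x_3]$ occur. By
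Lemma~\ref{linear} we can therefore write $f_\Delta=\mu+\alpha g+\beta h$, with
$g,h$ as in the statement and with nonnegative integers $\alpha$, $\beta$ and
$\mu=\min f_\Delta$. We are done unless $\mu=0$ and, say, $\beta=0$. Then
$f_\Delta$ vanishes whenever $x_0$ and $x_2$ have equal colors, or whenever they
have different colors. But identifying $x_0$ with $x_2$ in $G_\Delta$ gives a
loopless planar graph, and so does joining them by an edge. This contradicts
Theorem~\ref{4ct}.
\end{proof}

The \emph{caps} of a $4$-hole are the functions $[x=y]$ and $[x\ne y]$, where
$xy$ is a diagonal. The \emph{caps} of a $5$-hole $x_0x_1x_2x_3x_4$ are
$$I_j=[x_{j-1}=x_{j+1}],\qquad F_j=1-I_{j-1}-I_{j+1},\qquad
W=I_0+\dots+I_4-1,$$
with indices modulo five. Thus $F_j=[x_j\ne x_{j+2}][x_j\ne x_{j+3}]$, and $W$
indicates the colorings that use only three colors. To \emph{apply} a cap is to
delete the interior of $\Delta$ and then identify a diagonal, add one or two
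diagonals as edges, or add a hub, as the cap prescribes. If $\Delta'$ is the
other disk bounded by $C$, then applying a cap $g$ gives a loopless plane graph
with exactly $\sum_\phi g(\phi)f_{\Delta'}(\phi)$ colorings. Parallel edges do
not affect this number and may be discarded.

\begin{lemma}\label{twocaps}
If $C$ is a $4$-hole, or a $5$-hole with no hub, then $f_\Delta\ge g+h$ for two
caps $g$ and $h$, not necessarily distinct.
\end{lemma}

\begin{proof}
For a $4$-hole this follows from Lemma~\ref{square}, because
$1=[x_0=x_2]+[x_0\ne x_2]$. Let $C$ be a $5$-hole. Its colorings form ten
classes of size $24$. In the class $B_j$ only $I_j$ equals one among
$I_0,\dots,I_4$, and in the class $A_j$ only $I_j$ and $I_{j+1}$ do.
Every integer combination $f$ of $1,I_0,\dots,I_4$ can be written as
$$f=\sum_jb_jI_j-\gamma W$$
with integers $b_j$ and $\gamma$. Its value on $B_j$ is $b_j$, and its value on
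$A_j$ is $a_j=b_j+b_{j+1}-\gamma$. Put $\sigma(f)=\sum_ja_j$. The support of
$F_j$ consists of $B_j$, $B_{j+2}$, $B_{j+3}$ and $A_{j+2}$, so $\sigma(F_j)=1$.

\claim{1}{Let $f\ge0$ and $\sigma(f)\ge1$. If $\gamma\le0$, then $f$ is a
nonempty sum of caps $I_j$ and $W$. If $\gamma\ge1$, then $f\ge F_j$ for some
$j$.}

\noindent
The first assertion is immediate. Let $\gamma\ge1$. If all the $b_j$ are
positive, choose $j$ with $a_{j+2}\ge1$. Otherwise we may assume that $b_0=0$.
From $a_0,a_4,a_2\ge0$ we get $b_1\ge\gamma$, $b_4\ge\gamma$ and
$b_2+b_3\ge\gamma$. By symmetry we may assume that $b_3\ge1$. Then $a_3\ge1$,
and $f\ge F_1$. This proves (1).
\medskip

Now let $f=f_\Delta$. Adding a hub to $G_\Delta$ outside $\Delta$ gives a planar
graph that has the hole $C$ and has $24\sigma(f)$ colorings. By
Theorems~\ref{4ct} and~\ref{fowler}, $\sigma(f)\ge2$. If $\gamma\ge1$, we apply
(1) to $f$ and then to $f-F_j$, and obtain two caps. If $\gamma\le0$, we are done
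unless $f=I_j$ or $f=W$. The first is impossible, since
$G_\Delta+x_{j-1}x_{j+1}$ is $4$-colorable.

Suppose that $f=W$. Let $G_j$ arise from $G_\Delta$ by adding the edges
$x_jx_{j+2}$ and $x_jx_{j+3}$ outside $\Delta$. Then $P(G_j)=24$, so $G_j$ is a
triangulation with no hole. The neighbors of $x_{j+2}$ in $G_\Delta$ form a path
from $x_{j+1}$ to $x_{j+3}$ with no internal vertex on $C$. Let $Q$ be a
shortest path of $G_\Delta$ between these ends with no internal vertex on $C$.
It is induced in $G_j$ and has length at least two. Each of $x_j$ and $x_{j+2}$
is adjacent in $G_j$ to both ends of $Q$, and hence to all of $Q$, because there
is no hole. So the neighbor $z_j$ of $x_{j+3}$ on $Q$ lies in the interior of
$\Delta$ and is adjacent to $x_j$, $x_{j+2}$ and $x_{j+3}$. The paths
$x_0z_0x_2$ and $x_1z_1x_3$ lie in $\Delta$ and must meet. Thus $z_0=z_1$ is a
hub of $C$, a contradiction.
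\end{proof}

Two sets of vertices \emph{touch} if they intersect or are joined by an edge.

\begin{proof}[Proof of Theorem~\ref{holes}]
Contract each of the $k$ holes and apply Theorem~\ref{4ct}. This yields
$\ell\ge k/4$ of the holes, no two of which touch. We show by induction on
$\ell$ that this forces $P(G)\ge2^\ell$. The case $\ell=0$ is Theorem~\ref{4ct}.
For $\ell\ge1$, some hole bounds a disk $\Delta$ that is disjoint from the other
holes. By Lemma~\ref{twocaps}, $P(G)\ge P(G_1)+P(G_2)$, where $G_1$ and $G_2$
arise by applying caps in $\Delta$. No vertex of another hole has a neighbor in
$\Delta$. So in both graphs the other $\ell-1$ cycles remain holes, acquire no
hubs and do not touch.
\end{proof}

Many short holes may pass through the same vertices of large degree, and then
applying caps to all of them can create loops. For $4$-holes we avoid this by a
random selection. From now on let $\varepsilon=7^{-15}$.

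\begin{lemma}\label{antichain}
Let $G$ be a plane graph. If there are $k$ disks with pairwise disjoint
interiors, each bounded by a $4$-hole of $G$, then $P(G)\ge2^{\varepsilon k}$.
\end{lemma}

\begin{proof}
Suppose that $f_\Delta\ge1$ for at least $k/2$ of the disks, and delete their
interiors. The resulting graph $G'$ has $P(G')\le P(G)$ and at least $k/2$ faces
of length four. Hence $3|V(G')|-|E(G')|\ge k/2$, and Lemma~\ref{kempe} gives
$P(G)\ge2^{k/12}$.

So we may assume that there is a set $\mathcal D$ of at least $k/2$ disks
$\Delta$ with $f_\Delta\ge g_\Delta+h_\Delta$ as in Lemma~\ref{square}. Each
diagonal of such a disk belongs to exactly one of the two caps, which is either
an equality or an inequality. Let $K$ be the simple graph obtained from $G$ by
deleting the interiors of these disks and adding all their diagonals as edges.
It is a union of two planar graphs, so it has an orientation with out-degrees at
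most six. Let $N^+(x)$ be the set of out-neighbors of $x$.

For every vertex $x$ choose $\rho(x)\in\{x\}\cup N^+(x)$ uniformly and
independently. Call an arc $xy$ \emph{active} if $\rho(x)=\rho(y)=y$ and
$\rho(z)\ne y$ for all $z\in N^+(x)\setminus\{y\}$. The active arcs form
vertex-disjoint stars, and each of these stars is an induced subgraph of $K$.
Call $\Delta\in\mathcal D$ \emph{selected} if each of its diagonals is active
exactly when the corresponding cap is an equality.

Let $xy$ and $x'y'$ be the diagonals of $\Delta$, directed towards $y$ and $y'$.
Prescribe $\rho(x)=y$ if the cap of $xy$ is an equality and $\rho(x)=x$ if not,
and do the same for $x'$. Prescribe $\rho(z)=z$ for all other
$z\in N^+(x)\cup N^+(x')$. These conditions involve at most $14$ vertices and
imply that $\Delta$ is selected. Hence for some $\rho$ the number $\ell$ of
selected disks is at least $7^{-14}k/2\ge\varepsilon k$.

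In every selected disk apply either $g_\Delta$ or $h_\Delta$, and leave the
other disks unchanged. This can be done in $2^\ell$ ways, and $P(G)$ is at least
the total number of colorings of the resulting plane graphs. None of them has a
loop. Indeed, only active diagonals are identified, and the stars are induced.
So if two vertices adjacent in $K$ become identified, then they form an active
diagonal. Such a pair is neither an edge of $G$ nor an added edge. By
Theorem~\ref{4ct}, $P(G)\ge2^\ell$.
\end{proof}

\begin{corollary}\label{four}
Every $4$-connected triangulation $T$ has $\log P(T)\ge\varepsilon n_4/4$.
\end{corollary}

\begin{proof}
There is an independent set of at least $n_4/4$ vertices of degree four. Their
links bound disks with pairwise disjoint interiors.
\end{proof}

\section{Vertices of Degree Six}\label{sec:six}

We will use Franklin's reduction~\cite{Franklin} of a vertex of degree six
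surrounded by vertices of degree six. The following known fact~\cite{KN} shows
that this reduction gains a factor of two. We include a proof.

\begin{lemma}\label{cycle}
An even cycle with lists of size two has at least two list colorings.
\end{lemma}

\begin{proof}
Even cycles are $2$-choosable, so there is a coloring $\phi$. Let $\phi'(u)$ be
the other color in the list of $u$. Draw an arc from $u$ to a neighbor $u'$ if
$\phi'(u)=\phi(u')$, and let $S$ be a strong component that no arc leaves. If
some edge with both ends in $S$ carries no arc, then all other edges of the
cycle carry arcs in both directions. In that case all lists are equal and the
lemma holds. Otherwise $\phi'$ is proper on $S$, and replacing $\phi$ by $\phi'$
on $S$ gives a second coloring.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{six}]
Let $v$ be a vertex of degree six with link $u_1\dots u_6$, and let $x_i$ be the
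common neighbor of $u_i$ and $u_{i+1}$ other than $v$, with indices modulo six.
Put $U=\{u_1,\dots,u_6\}$ and $X=\{x_1,\dots,x_6\}$. The $x_i$ need not be
distinct, but $X\cap U=\emptyset$ because the link is induced. We call
$\{v\}\cup U\cup X$ a \emph{patch} with center $v$ if all vertices of $U$ have
degree six and all vertices of $X$ have degree at most eight. In a patch the
link of $u_i$ is $v\,u_{i-1}\,x_{i-1}\,y_i\,x_i\,u_{i+1}$ for some vertex
$y_i\notin U$. Let $s$ be the number of centers of patches.

\claim{1}{$s\ge|V(T)|-21n_4-14n_5$.}

\noindent
A vertex $z$ of degree $d\ne6$ prevents itself and its $d$ neighbors from being
centers. If $d\ge9$, it may exclude up to $d$ further vertices by belonging to
their sets $X$, one for each face at $z$. For $d\ge7$ the total is at most
$8(d-6)$. By~\eqref{euler}, at most $5n_4+6n_5+8(2n_4+n_5)$ vertices are not
centers. This proves (1).

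\claim{2}{If $X$ is not independent, then the patch contains a $4$-hole, or a
$5$-hole with no hub in $T$.}

\noindent
If some $x\in X$ has two nonadjacent neighbors $u,u'\in U$, then $xuvu'$ is a
$4$-hole. So assume that, for every $i$, the only neighbors of $x_i$ in $U$ are
$u_i$ and $u_{i+1}$. By symmetry $x_1$ is adjacent to $x_2$, $x_3$ or $x_4$. The
first case is impossible, as the link of $u_2$ is induced. In the second,
$x_1u_2u_3x_3$ is a $4$-hole. In the third, $x_1u_2vu_4x_4$ is a $5$-hole. A hub
of it would be a vertex of $U$ adjacent to both $x_1$ and $x_4$, and there is
none. This proves (2).
\medskip

A patch has at most $13$ vertices, all of degree at most eight, and a vertex
lies in at most $17$ patches. As $13\cdot9\cdot17<2000$, there are $k\ge s/2000$
patches, no two of which touch. If $X$ fails to be independent in at least half
of them, then $P(T)\ge2^{k/8}$ by (2) and Theorem~\ref{holes}.

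Otherwise $X$ is independent in at least $k/2$ of them. In each of these, delete
$v$ and $U$ and identify $X$ to a single vertex. The result is a loopless minor
of $T$, so it has a $4$-coloring. To extend this coloring to one of the patches,
give $v$ the color of $X$. Each $u_i$ must then avoid only that color and the
color of $y_i$. By Lemma~\ref{cycle} there are at least two extensions. The
patches do not touch, so the choices are independent and $P(T)\ge2^{k/2}$.

In both cases $s\le16000\log P(T)$. With (1) and Corollary~\ref{four} this gives
$$|V(T)|-14n_5\le(16000+84/\varepsilon)\log P(T),$$
as required.
\end{proof}

\section{Vertices of Degree Five}\label{sec:five}

Deleting a vertex of degree five and identifying two of its neighbors can be
done in five ways. We will arrange that one of them creates a vertex of degree
four, so that five terms become six. This is why any $\lambda<5$ suffices.

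\begin{proof}[Proof of Lemma~\ref{five}]
By Lemma~\ref{six} and Corollary~\ref{four}, it is enough to show that
$\log P(T)\ge c_1(n_5-13n_4)$ for some $c_1>0$ depending only on $\lambda$.
A \emph{couple} is an ordered pair $(p,q)$ of adjacent vertices such that $p$
has degree five, $q$ has degree five or six, and no neighbor of $p$ has degree
four.

\claim{1}{There are $k\ge(n_5-13n_4)/160$ couples, no two of which touch.}

\noindent
We use a counting form of Wernicke's discharging argument~\cite{Wernicke}. Let
$m$ be the number of vertices of degree five that have a neighbor of degree at
most six. Give each vertex of degree $d$ the charge $6-d$. Let each of the other
$n_5-m$ vertices of degree five send $1/3$ to every neighbor. The senders are
pairwise nonadjacent, so a vertex of degree $d\ge7$ ends with at most
$6-d+\lfloor d/2\rfloor/3\le0$. The total charge is positive, and hence
$2n_4+m>\frac23(n_5-m)$. Thus $m>(2n_5-6n_4)/5$.

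At most $4n_4$ vertices have a neighbor of degree four. So at least
$\frac25(n_5-13n_4)$ vertices occur as the first member of a couple, and we fix
one couple for each. A couple and its neighbors comprise at most nine vertices,
and each vertex is in at most seven of the fixed couples. A greedy choice
retains at least $1/63$ of them. This proves (1).
\medskip

From now on we consider only these $k$ couples, and we assume that $k>0$. Write
the link of $p$ as $q\,s\,r\,r'\,s'$, and the link of $q$ as $p\,s\,t\,t'\,s'$
or $p\,s\,t\,t''\,t'\,s'$. The neighbors of the couple form a cycle of length six
or seven, its \emph{ring}. No ring meets any of the couples. Let $T_0$ be the
subgraph induced by the vertices of all the rings. A vertex of $T$ is
\emph{heavy} if it belongs to $T_0$ and has degree more than $1000$ there, and
is \emph{light} otherwise. As $T_0$ is planar with at most $7k$ vertices, the
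number $h$ of heavy vertices is at most $k/20$.

Call a couple \emph{wild} if $p$ or $q$ has two nonadjacent heavy neighbors.
Suppose that there are $e\ge k/2$ wild couples. For each of them choose a path of
length two that witnesses this. Regard these paths as the edges of a plane
multigraph whose vertices are their ends. It has at most $h$ vertices, so by
Euler's formula at least $e-3h\ge k/4$ of its faces are disks bounded by two
parallel edges. Distinct couples do not touch, so each such disk is bounded in
$T$ by a $4$-hole. Lemma~\ref{antichain} gives $\log P(T)\ge\varepsilon k/4$, and
we are done.

We may therefore assume that fewer than $k/2$ couples are wild. The incidence
graph between the couples and the heavy vertices of their rings is bipartite and
planar. Hence at most $2h$ rings have three or more heavy vertices. This leaves
at least $k/4$ couples that are not wild and have at most two heavy vertices on
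their rings.

An edge lies on at most two rings, so a light vertex lies on at most $1000$.
Since $7\cdot1001\cdot1000<10^7$, we can \emph{select}
$\ell\ge k/(4\cdot10^7)$ of the remaining couples so that light ring vertices of
different selected couples are distinct and nonadjacent.

To each selected couple we assign six \emph{patterns}. A pattern consists of one
set or two disjoint sets, each of which is to be identified to a single vertex.
Start with the five diagonals of the link of $p$, each forming a pattern, and
replace one of them by two patterns as follows.
\begin{itemize}
\item If $q$ has degree six, replace $\{s,s'\}$ by the pattern $\{s,s',t''\}$
and the pattern $\{s,s'\},\{t,t'\}$.
\item If $q$ has degree five, we may assume, by reflecting the notation, that
$r'$ and $t'$ are not both heavy. Replace $\{s,r'\}$ by the pattern
$\{s,r',t'\}$ and the pattern $\{s,r'\},\{t,s'\}$.
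\end{itemize}
To apply a pattern, we delete $p$, also delete $q$ if the pattern is one of the
two new ones, and make the identifications.

\claim{2}{Every set in a pattern is independent in $T$ and has at most one heavy
vertex.}

\noindent
Apart from the pair $r',t'$, any two vertices in such a set are nonconsecutive
in the link of $p$ or of $q$. So they are nonadjacent, and they are not both
heavy because the couple is not wild. If $r'$ and $t'$ were adjacent, then
$r's't'$ would bound a face, and the neighbor $s'$ of $p$ would have degree four.
This proves (2).

\claim{3}{If patterns are applied at some of the selected couples, one at each,
then no loop arises, and the rings of the other selected couples remain cycles.}

\noindent
Say that a selected couple \emph{owns} $q$ and the light vertices of its ring.
Vertices owned by different couples are distinct and nonadjacent. Thus sets from
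different patterns can meet only in a heavy vertex. By (2), each class of
identified vertices is a single set of a pattern, or a union of sets from
different couples that share their only heavy vertex. Such a class is
independent, and it meets the ring of an untreated selected couple in at most
one vertex. This proves (3).
\medskip

We treat the selected couples one at a time. Each identification is made across
the face left by a deleted vertex, and we then remove one edge from every face
of length two. By (3), the current graph $H$ is always a loopless triangulation,
possibly with parallel edges, in which the faces around each untreated selected
couple are as in $T$.

Let $(p,q)$ be such a couple, and let $H_0,\dots,H_4$ arise from $H-p$ by
identifying the five diagonals of the link of $p$, one in each graph. The
identity $\sum_jI_j=1+W$ and our hypothesis give
$$\sum_{j=0}^4P(H_j)=P(H-p)+P(H)\le(1+\lambda)P(H).$$
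In the graph $H_j$ that corresponds to the replaced diagonal, $q$ has degree
four. If its neighbors are $z_0,z_1,z_2,z_3$ in cyclic order, then the number of
colors available for $q$ is $[z_0=z_2]+[z_1=z_3]$. These two identifications
produce exactly the two new patterns. So the six graphs obtained from $H$ by
applying the six patterns have at most $(1+\lambda)P(H)$ colorings in total.

After all $\ell$ couples are treated we have $6^\ell$ loopless planar graphs,
with at most $(1+\lambda)^\ell P(T)$ colorings in total. Each has a coloring by
Theorem~\ref{4ct}. Therefore
$$P(T)\ge\Bigl(\frac6{1+\lambda}\Bigr)^{\ell}.$$
Since $\lambda<5$ and $\ell\ge k/(4\cdot10^7)$, the lemma follows from (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} K.~Appel and W.~Haken, \emph{Every Planar Map is Four Colorable},
Contemp.\ Math.\ 98, Amer.\ Math.\ Soc., 1989.

\bibitem{ADPT} A.~Asadi, Z.~Dvo\v r\'ak, L.~Postle and R.~Thomas,
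Sub-exponentially many 3-colorings of triangle-free planar graphs,
\emph{J.~Combin.\ Theory Ser.~B} 103 (2013), 706--712.

\bibitem{BL} G.~D.~Birkhoff and D.~C.~Lewis, Chromatic polynomials,
\emph{Trans.\ Amer.\ Math.\ Soc.} 60 (1946), 355--451.

\bibitem{DL} Z.~Dvo\v r\'ak and B.~Lidick\'y, Coloring count cones of planar
graphs, arXiv:1907.04066.

\bibitem{DP} Z.~Dvo\v r\'ak and L.~Postle, Triangle-free planar graphs with at
most $64^{n^{0.731}}$ 3-colorings, arXiv:2108.12669.

\bibitem{Fowler} T.~Fowler, \emph{Unique Coloring of Planar Graphs},
Ph.D.\ thesis, Georgia Institute of Technology, 1998.

\bibitem{Franklin} P.~Franklin, The four color problem,
\emph{Amer.\ J.\ Math.} 44 (1922), 225--236.

\bibitem{IKMMTT} Y.~Inoue, K.~Kawarabayashi, A.~Miyashita, B.~Mohar,
C.~Thomassen and M.~Thorup, The Four Color Theorem with linearly many reducible
configurations and near-linear time coloring, arXiv:2603.24880.

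\bibitem{KN} R.~Kirov and R.~Naimi, List coloring and $n$-monophilic graphs,
\emph{Ars Combin.} 124 (2016), 329--340.

\bibitem{RSST} N.~Robertson, D.~Sanders, P.~Seymour and R.~Thomas,
The four-colour theorem, \emph{J.~Combin.\ Theory Ser.~B} 70 (1997), 2--44.

\bibitem{Thomas} R.~Thomas, An update on the Four-Color Theorem,
\emph{Notices Amer.\ Math.\ Soc.} 45 (1998), 848--859.

\bibitem{Tmany} C.~Thomassen, Many 3-colorings of triangle-free planar graphs,
\emph{J.~Combin.\ Theory Ser.~B} 97 (2007), 334--349.

\bibitem{Tsep} C.~Thomassen, Exponentially many 3-colorings of planar
triangle-free graphs with no short separating cycles,
\emph{J.~Combin.\ Theory Ser.~B} 158 (2023), 301--312.

\bibitem{Wernicke} P.~Wernicke, \"Uber den kartographischen Vierfarbensatz,
\emph{Math.\ Ann.} 58 (1904), 413--426.

\end{thebibliography}

\end{document}
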